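\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Implications of neutrino data for lepton mass matrices:\\
an exact model independent analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve analytically the model independent analysis of lepton mass matrices that Antonelli, Caravaglios, Ferrari and Picariello performed by Monte Carlo, in which every entry has a random phase and a random order of magnitude. We obtain the distribution in closed form, and its dependence on the logarithmic width $L$ of the range of the entries to all orders in $1/L$. For $L\to\infty$ we prove that the data select an unmixed charged lepton matrix and a Majorana matrix with exactly two zeros, and we derive the weights of the seven possible textures. At the present best fit the non-degenerate texture $A_1$ is about 60 times more probable than the quasi-degenerate ones, before any cosmological input. The asymmetric charged lepton texture, which had been read as a hint of $SU(5)$, has probability $O(1/L)$. The limit is the same with or without the U(2) zeros.
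\end{abstract}

\section{Introduction}

After the second data release of JUNO~\cite{juno}, the two neutrino mass splittings are known to one per cent and the three mixing angles to a few per cent~\cite{fit}. The lepton mass matrices contain many more parameters than these. It is therefore still unclear which pattern of entries a theory of flavor should reproduce.

Antonelli, Caravaglios, Ferrari and Picariello~\cite{acfp,acfp0}, following a study of quarks~\cite{crs}, proposed to let the data choose. They kept only the three zeros that a U(2) symmetry puts in the charged lepton matrix $M$, drew the phases and the exponents of all other entries at random, and weighted each event with its likelihood. They found a non-degenerate neutrino texture with a suppressed first row, and a quasi-degenerate one that can be realized in three ways. They also found a preference for a large $M_{23}$, which they related to $SU(5)$. These results are inequalities read from scatter plots, for a chosen range of the exponents. Entries below that range do not affect the observables, but they would carry statistical weight, so the choice matters.

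Our aim is to solve this problem exactly and to remove the range. We show that a limit exists and that it is concentrated on seven textures, and we compute their probabilities.

The seven textures are not new. Frampton, Glashow and Marfatia found them by \emph{assuming} a diagonal $M$ and two neutrino zeros~\cite{fgm}. Their predictions were derived in~\cite{xing} and recently updated in~\cite{kmno}, and their fine tuning was examined by fits in~\cite{mb}. One of them is the neutrino texture of present U(2) models~\cite{llz}. Ludl and Grimus surveyed numerically all patterns of zeros, with non-diagonal $M$ included~\cite{lg}, and Proposition~2 below is an analytic counterpart of their survey for the sparsest patterns. These works impose zeros and test them. Bayesian studies mostly start either from Froggatt--Nielsen charges~\cite{fn} or from a basis independent measure~\cite{hm,long}; scale invariant weights were explored numerically in~\cite{ddr}. In statistics it is well known that broad or scale invariant priors favor few parameters~\cite{stat}. What is new here, to our knowledge, is the exact distribution, the proof that it converges to these textures although none of their zeros is assumed, and their weights.

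In section~{\bf\ref{s:nu}} we state what we use of the data. In section~{\bf\ref{s:mass}} we introduce the matrices, explain the method and derive the results. Section~{\bf\ref{s:concl}} contains the conclusions and the limits of the analysis.

\section{Neutrino physics}\label{s:nu}

We first fix a generous region that contains the measured parameters. We then specify the likelihood.

\subsection{Present experimental data}

We use the standard parameterization of the mixing matrix $U$, with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. We set
$$
\Delta_{ij}=m_i^2-m_j^2,\qquad R=\Delta_{21}/|\Delta_{31}|,\qquad V=|\Delta_{21}\Delta_{31}\Delta_{32}|.
$$
The fit~\cite{fit} prefers normal ordering (NO) to inverted ordering (IO) at $3.9\sigma$. Its best point is
\begin{equation}\label{bf}
\begin{gathered}
\Delta_{21}=74.65~{\rm meV}^2,\qquad \Delta_{31}=2509~{\rm meV}^2,\qquad \delta=1.186\,\pi,\\
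s_{12}^2=0.3047,\qquad s_{13}^2=0.02218,\qquad s_{23}^2=0.4908 .
\end{gathered}
\end{equation}
Our proofs hold in the compact region ${\cal D}$ defined as follows. For both orderings,
\begin{equation}\label{box}
\begin{gathered}
0.26\le s_{12}^2\le0.36,\qquad 0.018\le s_{13}^2\le0.026,\\
0.4\le s_{23}^2\le0.6,\qquad 0.025\le R\le0.035 ,
\end{gathered}
\end{equation}
which is wider than all the $3\sigma$ ranges. The charged lepton masses and $|\Delta_{31}|$ lie in closed bounded intervals of positive numbers, with $m_e/m_\mu\le0.1$ and $m_\mu/m_\tau\le0.1$. The neutrino masses obey some upper limit. For IO only, we also require
\begin{equation}\label{io}
|U_{\alpha2}|^2\ge1.2\,|U_{\alpha1}|^2,\qquad\alpha=\mu,\tau .
\end{equation}
At the best fit angles for IO, this holds on the whole $3\sigma$ range of $\delta$.

For a given row $\alpha$, write $w_i=|U_{\alpha i}|^2$. Eq.~(\ref{box}) and the triangle inequality give
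\begin{equation}\label{w}
\begin{array}{ll}
\alpha=e:& w_1>0.62,\quad 0.253<w_2<0.354,\quad w_2/w_1\le0.5625;\\[2pt]
\alpha=\mu,\tau:& \sqrt{w_1}>0.21,\quad \sqrt{w_2}>0.43,\quad 0.38<w_3<0.59 .
\end{array}
\end{equation}
In particular no element of $U$ vanishes. For IO we have in addition, for every $\alpha$,
\begin{equation}\label{q}
q\equiv\frac{m_2-m_1}{m_1}<\frac R2\le0.0175,\qquad
|w_2-w_1|\ge\frac{w_1+w_2}{11}>0.037 .
\end{equation}

\subsection{The experimental constraints as a likelihood}

We take a likelihood ${\cal L}={\cal L}_\ell{\cal L}_\nu\ge0$. The first factor depends on the charged lepton masses, the second on the neutrino masses and mixing. We assume that ${\cal L}$ is a Lipschitz function of the matrix entries and vanishes outside ${\cal D}$. The weight $e^{-\chi^2/2}$, cut off continuously in its tails, is an example; correlations and cosmological data may be included. We also assume that ${\cal L}$ is positive at some two-zero texture. Section~{\bf\ref{s:res}} exhibits one very close to the point~(\ref{bf}).

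\section{Lepton mass matrices}\label{s:mass}

We begin with the distribution at finite range. We then count the entries needed to reproduce the data, because this number controls the dependence on the range.

\subsection{The parameterization and its exact distribution}

The rows of $M$ refer to the left-handed leptons, and $m$ is the symmetric Majorana matrix. We write
$$
H=MM^\dagger=E\,{\rm diag}(m_\alpha^2)E^\dagger,\qquad
m=N\,{\rm diag}(m_i)N^T,\qquad U=E^\dagger N,
$$
and $h=mm^\dagger$. With the U(2) zeros $M_{11}=M_{13}=M_{31}=0$ there are $n_0=12$ independent entries. Without them $n_0=15$.

The entries are drawn independently as
\begin{equation}\label{prior}
x_a=\Lambda_a\,e^{-u_a+i\phi_a},\qquad u_a\in[0,L],\quad\phi_a\in[0,2\pi],
\end{equation}
with flat distributions. Each $\Lambda_a$ is at least the largest mass allowed in its sector. Ref.~\cite{acfp} takes $|m_{ij}|=0.06\times0.2^{\,v_{ij}}$~eV with $-2<v_{ij}<4$, which corresponds to $L=6\ln5$. Its variables for $M$ differ somewhat from~(\ref{prior}) and are treated in section~{\bf\ref{s:stab}}.

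We need the Jacobian~\cite{hm}
\begin{equation}\label{tak}
\prod_{i\le j}d^2m_{ij}=\frac{\pi^6}{2}\,V\prod_i dm_i^2\;dN ,
\end{equation}
where the masses are ordered and $dN$ is the normalized Haar measure. The constant is fixed by integrating $e^{-{\rm tr}\,h}$: the left side gives $\pi^6/8$, and the integral over the masses gives $1/4$.

\medskip\noindent{\bf Proposition 1.} {\it With the U(2) zeros, the accepted events are distributed as
\begin{equation}\label{exact}
dP\propto\Theta_L\,{\cal L}\,
\frac{V\prod_{\alpha<\beta}(m_\alpha^2-m_\beta^2)^2}{(m_em_\mu m_\tau)^6}\,
\frac{H_{11}^2\;\prod dm_\alpha^2\,\prod dm_i^2\;dE\,dU}
{|H_{12}H_{13}(H^{-1})_{23}|^2\prod_{i\le j}|m_{ij}|^2},
\end{equation}
where $\Theta_L$ is the indicator of the range~(\ref{prior}).}

\medskip\noindent{\it Proof.} With the rows in the order $(1,3,2)$ and the columns in the order $(2,3,1)$, $M$ is lower triangular. Rephasing the columns makes $A=M_{12}$, $F=M_{33}$ and $B=M_{21}$ positive. Then $M$ is the Cholesky factor of $H$, and
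$$
dH=8A^5F^3B\;dA\,dF\,dB\;d^2M_{22}\,d^2M_{23}\,d^2M_{32}.
$$
The measure~(\ref{prior}) is thus proportional to $dH/(A^6F^4B^2|M_{22}M_{23}M_{32}|^2)$. We have $|H_{12}|=A|M_{22}|$, $|H_{13}|=A|M_{32}|$, $|(H^{-1})_{23}|\det H=A^2F|M_{23}|$ and $\det H=A^2F^2B^2$. So the denominator equals $(\det H)^3|H_{12}H_{13}(H^{-1})_{23}|^2/H_{11}^2$. Weyl's formula for $dH$, eq.~(\ref{tak}) and $N=EU$ complete the proof. $\square$

\medskip
Apart from $\Theta_L$, eq.~(\ref{exact}) is invariant under the exchange of the second and third left-handed leptons. For this measure, the $2\leftrightarrow3$ symmetry noticed in~\cite{acfp} is therefore an identity, whatever the data.

\subsection{How many entries the data require}

Let $n_M$ be the number of non-zero entries of an arbitrary $3\times3$ matrix $M$. Let $n_m$ be the number of non-zero $m_{ij}$ with $i\le j$.

\medskip\noindent{\bf Proposition 2.} {\it In ${\cal D}$ one has $n_M\ge3$ and $n_m\ge2$. Moreover,
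$$
\text{(a)}\quad n_M\le4\ \Rightarrow\ n_m\ge4,\qquad\qquad
\text{(b)}\quad n_M=5\ \Rightarrow\ n_m\ge3 .
$$
Hence $n_M+n_m\ge7$, with equality only for $(n_M,n_m)=(3,4)$.}

\medskip
The first two bounds hold because $\det M\ne0$ and the neutrino masses are distinct. We permute the columns of $M$ so that its diagonal has no zeros.

\medskip\noindent{\it Proof of (a).} $M$ has at most one off-diagonal entry, so some row $k$ is orthogonal to the other two. The $k$-th basis vector is then a charged lepton $\alpha$, and $|N_{ki}|^2=w_i>0$ for all $i$. Thus $m$ is not block diagonal, and it has at least two off-diagonal entries. Two such entries alone give two equal masses. If $n_m\le3$, then after a permutation and a rephasing $m$ is one of
$$
\text{(i)}\begin{pmatrix}0&a&c\\a&0&b\\c&b&0\end{pmatrix},\qquad
\text{(ii)}\begin{pmatrix}0&a&0\\a&c&b\\0&b&0\end{pmatrix},\qquad
\text{(iii)}\begin{pmatrix}0&a&0\\a&0&b\\0&b&c\end{pmatrix},
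$$
with $a,b,c>0$. Its eigenvalues are $\lambda_i=\pm m_i$, and $m_{kk}=\sum_iw_i\lambda_i$.

\smallskip
{\it Case (i).} The trace and $m_{kk}$ vanish. For NO, $m_3=m_1+m_2$ and $w_3m_3=w_1m_1+w_2m_2$. So $w_3/(1-w_3)$ lies between the two numbers $m_{1,2}/m_3=(1\mp\Delta_{21}/m_3^2)/2$. This gives $0.32<w_3<0.35$, which fits no row. For IO, $m_3=qm_1$ and $w_2m_2=w_1m_1+w_3m_3$. Then $|w_2-w_1|=q|w_3-w_2|<q$, against~(\ref{q}).

\smallskip
{\it Case (ii).} One eigenvalue vanishes and the other two have opposite signs. The null vector is $(b,0,-a)$, so $k\neq2$ and $m_{kk}=0$. For NO this gives $w_3/w_2=\sqrt R\in[0.158,0.188]$. But the ratio is below $0.11$ for $e$ and above $0.6$ for $\mu,\tau$. For IO it gives $w_1=(1+q)w_2$, against~(\ref{q}).

\smallskip
{\it Case (iii).} The characteristic polynomial is $P(\lambda)=\lambda^3-c\lambda^2-(a^2+b^2)\lambda+a^2c$. The trace is positive and the determinant is negative, so exactly one root is negative. Since $\prod_{i<j}(\lambda_i+\lambda_j)=-cb^2<0$, this root has the intermediate modulus. The normalized eigenvector of $\lambda$ has squared components
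\begin{equation}\label{comp}
\Big(\frac{a^2}{\lambda^2}\,y,\quad y,\quad \frac{\lambda^2-a^2}{P'(\lambda)}\Big),
\qquad y=\frac{\lambda(\lambda-c)}{P'(\lambda)} .
\end{equation}

For NO, $c=m_1-m_2+m_3$ and $a^2=m_1m_2m_3/c\le m_2^2$. At $\lambda=m_3$,
$$
y=\frac{m_3(m_2-m_1)}{(m_3-m_1)(m_3+m_2)}\le R\,\frac{m_3}{m_2}\le\sqrt R<0.19 .
$$
The first two components in~(\ref{comp}) are thus below $0.19$, and the third is above $0.62$. By~(\ref{w}), $\alpha=e$ and $k\in\{1,2\}$. Now $m_{kk}=0$ gives $w_1m_1<w_2m_2$, hence $m_1<0.5625\,m_2$ and $m_2^2<1.47\,\Delta_{21}$. If $k=1$, then $w_3<0.19\times1.47R<0.01$. If $k=2$, then $w_3>0.4375\,m_2/(m_2+m_3)>0.05$. Both contradict~(\ref{box}).

For IO, $c=m_3+qm_1$. If $k\in\{1,2\}$, then $w_1m_1=w_2m_2+w_3m_3$, so $w_2<w_1<1.02\,w_2+w_3$. The first inequality excludes $\mu$ and $\tau$, and the second excludes $e$. If $k=3$, eq.~(\ref{comp}) gives
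$$
w_3=\frac{m_3}{c}\,\frac{(m_1-m_3)(m_2+m_3)}{(m_2-m_3)(m_1+m_3)}\ge\frac{m_3}{c\,(1+R)} .
$$
Since $w_3<0.59$, we get $m_3<1.6\,qm_1$. The condition $m_{33}=c$ reads $w_2-w_1=(1-w_2)q+(1-w_3)m_3/m_1$. Therefore
$$
0<\frac{w_2-w_1}{w_1+w_2}<q\Big(\frac1{0.41}+1.6\Big)<\frac1{11},
$$
against~(\ref{q}). $\square$

\medskip\noindent{\it Proof of (b).} If the two off-diagonal entries of $M$ lie in different columns, some pair of rows has no column in common, and $H_{jk}=0$ for that pair. If they lie in the same column, the other two columns $j,k$ of $M$, and so of $M^{-1}$, are multiples of basis vectors. Then $(H^{-1})_{jk}=0$.

By unitarity,
$$
H_{jk}=(m_\tau^2-m_e^2)E_{j\tau}E_{k\tau}^*+(m_\mu^2-m_e^2)E_{j\mu}E_{k\mu}^* ,
$$
and similarly for $H^{-1}$. Hence for some $j\ne k$
\begin{equation}\label{small}
|E_{j\tau}E_{k\tau}|\le\frac{m_\mu^2}{2m_\tau^2}\le0.005
\qquad\text{or}\qquad
|E_{je}E_{ke}|\le\frac{m_e^2}{2m_\mu^2}\le0.005 .
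\end{equation}
We show that, if $n_m=2$, all these products exceed $0.01$.

The only two-entry patterns with distinct masses are $\{m_{ii},m_{jj}\}$ and $\{m_{ii},m_{ij}\}$. In the first, the $|E_{j\alpha}|$ are a permutation of the $\sqrt{w_i}$, and~(\ref{box}),~(\ref{w}) suffice. In the second, one basis vector is a massless neutrino. The other two mix the massive neutrinos by an angle $\vartheta<\pi/4$, and $\tan^2\vartheta$ is the ratio of their masses.

For NO, $\tan^2\vartheta=\sqrt R$, so $0.917<\cos\vartheta<0.93$ and $0.369<\sin\vartheta<0.398$. The three $|E_{j\alpha}|$ are at least
$$
\sqrt{w_1},\qquad|\sqrt{w_2}\cos\vartheta-\sqrt{w_3}\sin\vartheta|,\qquad|\sqrt{w_2}\sin\vartheta-\sqrt{w_3}\cos\vartheta| .
$$
These exceed $(0.21,\,0.08,\,0.24)$ for $\tau$ and $(0.78,\,0.39,\,0.03)$ for $e$.

For IO, $\tan\vartheta>0.99$ and one component is $\sqrt{w_3}$. For $e$ all three components exceed $0.12$. For $\tau$, eq.~(\ref{io}) shows that the two mixed components exceed $0.707\times0.43\times(0.99-0.913)>0.023$. The larger of them exceeds $\sqrt{0.41/2}>0.45$, and $\sqrt{w_3}>0.61$. In every case~(\ref{small}) fails. $\square$

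\subsection{Integrating over the exponents: the method}

Let $f$ be a Lipschitz function of the entries, and put $\Phi=f{\cal L}$. The mean of $f$ over the accepted events is $\langle f{\cal L}\rangle_L/\langle{\cal L}\rangle_L$, where the brackets denote the average with~(\ref{prior}).

For a set $S$ of entries, let $x_S$ be the configuration with all other entries put to zero. We use the inclusion--exclusion (anchored) decomposition~\cite{anch}
$$
\Phi=\sum_S\Phi_S,\qquad\Phi_S=\sum_{S'\subseteq S}(-1)^{|S|-|S'|}\,\Phi(x_{S'}) .
$$
The term $\Phi_S$ depends only on the entries in $S$, and it vanishes when any of them does. The Lipschitz property then gives $|\Phi_S|\le C\exp(-\max_{a\in S}u_a)$. So the integral
\begin{equation}\label{IS}
I_S[f]=\int\Phi_S\prod_{a\in S}du_a\,\frac{d\phi_a}{2\pi},\qquad 0\le u_a<\infty,
\end{equation}
converges absolutely. The part with $\max u_a>L$ is $O(L^{|S|-1}e^{-L})$, so $\langle\Phi_S\rangle_L=L^{-|S|}I_S+O(e^{-L})$. By Proposition~2, $\Phi_S=0$ for $|S|\le6$. We have proved
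\begin{equation}\label{exp}
\langle f{\cal L}\rangle_L=\sum_{n=7}^{n_0}\frac1{L^n}\sum_{|S|=n}I_S[f]+O(e^{-L}) .
\end{equation}
For $|S|=7$ one has simply $\Phi_S=\Phi(x_S)$. This vanishes unless $S$ consists of three entries of $M$ and four of $m$.

\subsection{The results}\label{s:res}

We name the textures as in~\cite{fgm}, by their zeros in the flavor basis:
$$
\begin{array}{llll}
A_1:\ ee,\,e\mu&\quad A_2:\ ee,\,e\tau&\quad C:\ \mu\mu,\,\tau\tau\\
B_1:\ \mu\mu,\,e\tau&\quad B_2:\ \tau\tau,\,e\mu&\quad B_3:\ \mu\mu,\,e\mu&\quad B_4:\ \tau\tau,\,e\tau .
\end{array}
$$
For a texture $T$ with zeros $\alpha\beta$ and $\alpha'\beta'$, define
$$
X_i=U_{\alpha i}U_{\beta i},\qquad Y_i=U_{\alpha'i}U_{\beta'i},\qquad z=X\times Y,\qquad g_{ij}=|z_i|^2-|z_j|^2 .
$$
The two zeros imply $m_i=|t\,z_i|$ for some $t$~\cite{xing}. Let $\Pi_T$ be the product of the squared moduli of the four remaining entries.

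\medskip\noindent{\bf Theorem.} {\it With or without the U(2) zeros, the mean of any Lipschitz function over the accepted events converges for $L\to\infty$, with error $O(1/L)$. In the limit $M$ is diagonal up to permutations, and $m$ is one of the seven textures above. The probability is proportional to ${\cal L}_\nu\sum_Td\mu_T$, where
\begin{equation}\label{mu}
d\mu_T=\frac{V\,c_{13}^2}{32\pi\,\Pi_T}\;d|t|^2\,d\delta\;ds_{12}^2\,ds_{13}^2\,ds_{23}^2 .
\end{equation}
Each solution $\delta$ of $\Delta_{31}g_{21}=\Delta_{21}g_{31}$ with the right ordering thus contributes, in the variables $(\Delta_{21},\Delta_{31},s_{12}^2,s_{13}^2,s_{23}^2)$, the density
\begin{equation}\label{rho}
\rho_T=\frac{V\,c_{13}^2}{32\pi\,\Pi_T\,|\Delta_{31}\partial_\delta g_{21}-\Delta_{21}\partial_\delta g_{31}|},
\end{equation}
wherever the denominator is non-zero.}

\medskip\noindent{\it Proof.} The coefficient of $L^{-7}$ in $\langle{\cal L}\rangle_L$ is positive by our assumption on ${\cal L}$. Eq.~(\ref{exp}) then gives the convergence, its rate, and $(n_M,n_m)=(3,4)$. The measure on $m$ is invariant under permutations, so all assignments of $e,\mu,\tau$ to the rows contribute alike and the charged lepton factor cancels.

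\smallskip
{\it The possible zeros.} We check that the list of~\cite{fgm} is complete in ${\cal D}$. Two off-diagonal zeros would decouple a flavor. The condition $m_{ee}=0$ needs $w_1m_1\le w_2m_2+w_3m_3$ in the row $e$, and by~(\ref{w}) this forces NO and $m_2<0.6\,m_3$. For NO, a zero in the $\mu\tau$ block needs $0.38\,m_3<0.62\,m_2$, by the Schwarz inequality. It therefore cannot accompany $m_{ee}=0$.

If $m_{\alpha\alpha}=m_{\alpha\beta}=0$ and $\gamma$ is the third flavor, the column $\alpha$ of $U^\dagger m={\rm diag}(m_i)U^T$ and unitarity give
\begin{equation}\label{rel}
m_i|U_{\alpha i}|=|m_{\alpha\gamma}U_{\gamma i}|,\qquad |m_{\alpha\gamma}|^2=h_{\alpha\alpha},\qquad
|z_i|=|U_{\alpha j}U_{\alpha k}U_{\gamma i}| ,
\end{equation}
with $i,j,k$ distinct. For $\gamma=e$ this implies $|U_{e3}|\ge|U_{\alpha3}|$ in NO and $|U_{e2}|>|U_{e1}|$ in IO, and both are false. Seven textures remain.

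In each of them $z\ne0$. For $A_{1,2}$ and $B_{3,4}$ this follows from~(\ref{rel}). For $B_1$ and $B_2$, eq.~(\ref{w}) gives $|X_3/Y_3|>3>|X_2/Y_2|$. For $C$, $z=0$ would give $U_{\tau i}=\pm e^{i\varphi}U_{\mu i}$. Orthogonality would then force $|U_{\mu i}|^2=1/2$ for some $i$, and so $U_{ei}=0$.

\smallskip
{\it The weights.} The measure in~(\ref{IS}) on the four entries is
$$
\frac{\delta^2(m_{\alpha\beta})\,\delta^2(m_{\alpha'\beta'})}{(2\pi)^4\,\Pi_T}\prod_{i\le j}d^2m_{ij} .
$$
In~(\ref{tak}), $dN$ equals $2c_{13}^2\,ds_{12}^2ds_{13}^2ds_{23}^2\,d\delta/2\pi$ times uniform row and column phases. The row phases drop out. We absorb the column phases in complex masses $\zeta_i$, which turns $dm_i^2$ into $d^2\zeta_i/\pi$. Choose $W$ with $W\cdot z=1$. The linear map $\zeta\mapsto(X\cdot\zeta,\,Y\cdot\zeta,\,W\cdot\zeta)$ has unit determinant. The delta functions therefore set $\zeta=tz$ and leave $d^2t=\pi\,d|t|^2$. Collecting the factors gives~(\ref{mu}). The change of variables $\Delta_{i1}=|t|^2g_{i1}$ gives~(\ref{rho}). $\square$

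\medskip
We now make the weights explicit. Put
$$
\kappa=s_{12}c_{12}s_{23}c_{23}s_{13},\qquad
K=\frac{\Delta_{21}}{64\pi\,\kappa\,s_{13}^2|\Delta_{31}|^3}.
$$

\noindent{\bf Non-degenerate textures.} Take $(\beta,\gamma)=(\mu,\tau)$ for $A_1$ and $(\tau,\mu)$ for $A_2$. Eq.~(\ref{rel}) with $i=3$ fixes $m_1$, and with $i=1$ it fixes $\cos\delta$. The determinant and the row norms of $m$ give the four moduli:
$$
\begin{gathered}
|m_{e\gamma}|^2=h_{ee},\qquad |m_{\beta\beta}|=m_1m_2m_3/h_{ee},\\
|m_{\mu\tau}|^2=h_{\beta\beta}-|m_{\beta\beta}|^2,\qquad
|m_{\gamma\gamma}|^2=h_{\gamma\gamma}-h_{ee}-|m_{\mu\tau}|^2 .
\end{gathered}
$$
Since $\partial_\delta|U_{\gamma1}|^2=-\partial_\delta|U_{\gamma2}|^2=\pm2\kappa\sin\delta$, the last factor in the denominator of~(\ref{rho}) is $2\kappa|\sin\delta|\,s_{13}^2c_{13}^2(\Delta_{31}-s_{12}^2\Delta_{21})$. Thus, without approximation,
\begin{equation}\label{rhoA}
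\rho_A=\frac{K}{|\sin\delta|}\;\frac{\Delta_{31}^4}{\Pi_A}\;\frac{\Delta_{32}}{\Delta_{31}-s_{12}^2\Delta_{21}} .
\end{equation}

\noindent{\bf Quasi-degenerate textures.} Here we expand~(\ref{rho}) to leading order in $s_{13}$ and $R/s_{13}$. For $B_3$ and $B_1$ respectively,
$$
\begin{aligned}
g_{21}&=|U_{\mu3}|^2\big(|U_{\mu1}U_{\tau2}|^2-|U_{\mu2}U_{\tau1}|^2\big)\simeq2s_{23}^2\kappa\cos\delta,\\
g_{21}&\simeq|X_3|^2(|Y_1|^2-|Y_2|^2)-2\,{\rm Re}\big[X_3Y_3^*(Y_1X_1^*-Y_2X_2^*)\big]\simeq-2s_{23}^2\kappa\cos\delta .
\end{aligned}
$$
In both cases $|\sin\delta|\simeq1$, and the last factor in~(\ref{rho}) is $2s_{23}^2\kappa|\Delta_{31}|$. For $B_1$,
$$
\Pi=|h_{e\mu}h_{\mu\tau}|^2\simeq\Delta_{31}^4\,s_{13}^2s_{23}^4c_{23}^2 .
$$
For $B_3$ there is an extra factor $|m_{ee}/m_{\mu\tau}|^2=\prod_i|U_{\tau i}/U_{\mu i}|^2\simeq\tan^2\theta_{23}$. Hence
\begin{equation}\label{rhoB}
\rho_{B_1}\simeq\frac K{s_{23}^6c_{23}^2},\qquad\rho_{B_3}\simeq\frac K{s_{23}^8}.
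\end{equation}
Both have $m_1/m_3\simeq\tan^2\theta_{23}$, so they give NO in the first octant and IO in the second. The exchange $s_{23}\leftrightarrow c_{23}$ gives $B_2$ and $B_4$.

For $C$ we treat $\xi=\cos2\theta_{23}$ as of order $s_{13}$, and set $\sigma=s_{12}c_{12}s_{13}e^{i\delta}$. Up to a sign, $z\simeq(\sigma-\xi c_{12}^2,\ \sigma+\xi s_{12}^2,\ -\sigma)$, so $g_{21}\simeq\xi(2\,{\rm Re}\,\sigma-\xi\cos2\theta_{12})$. Its zero has IO, with $m_3^2\simeq|\Delta_{31}|s_{13}^2/\xi^2$. The $\mu\tau$ block of $h$ and $h_{ee}$ then give $|m_{ee}|\simeq|m_{\mu\tau}|\simeq m_3$ and $|m_{e\mu}m_{e\tau}|\simeq|\Delta_{31}|/2$. Therefore
\begin{equation}\label{rhoC}
\rho_C\simeq\frac{2K\,|\xi|^3}{s_{13}^2\,|\sin\delta|}.
\end{equation}
With NO, $C$ occurs only for $\theta_{23}$ extremely close to $\pi/4$~\cite{gl}. Eq.~(\ref{mu}) covers that window, but this expansion does not.

\medskip\noindent{\bf Values at the best fit.} Substituting the angles and splittings~(\ref{bf}) in these formulas gives, for each sign of $\sin\delta$:
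\begin{center}
\begin{tabular}{c|cccc}
&$m_1$ (meV)&$\cos\delta$&$\Pi$ (meV$^8$)&$\rho\,|\sin\delta|/K$\\ \hline
$A_1$&5.95&$-0.81$&$3.03\times10^{10}$&1280\\
$A_2$&6.32&$+0.99$&$3.17\times10^{10}$&1220\\
$B_1$&$\simeq180$&$\simeq0$&$\simeq1\times10^{11}$&$\simeq17$\\
$B_3$&$\simeq180$&$\simeq0$&$\simeq1\times10^{11}$&$\simeq17$
\end{tabular}
\end{center}
Thus $\rho_{A_1}/(\rho_{B_1}+\rho_{B_3})\approx60$, without using cosmology or the measurement of $\delta$. One of the two $A_1$ solutions has $\delta=1.20\,\pi$, next to the measured $1.186\,\pi$. In the notation of~\cite{acfp} its exponents are
\begin{equation}\label{v}
v_{ee}=v_{e\mu}=\infty,\quad v_{e\tau}=1.07,\quad v_{\mu\mu}=0.48,\quad v_{\mu\tau}=0.62,\quad v_{\tau\tau}=0.51 .
\end{equation}

For NO, the bound $m_2>0.6\,m_3$ found above gives $\sum m_i>2.6\sqrt{\Delta_{31}}\simeq0.13$~eV for $B$ and $C$. The cosmological limit of $0.113$~eV~\cite{desi} then leaves only $A_1$ and $A_2$, as found numerically in~\cite{kmno}.

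\subsection{Stability of the results}\label{s:stab}

Suppose first that the two sectors have different widths $L_M$ and $L_m$. A set $S$ with $n_M$ charged and $n_m$ neutral entries contributes $L_M^{-n_M}L_m^{-n_m}(I_S+o(1))$. By Proposition~2, the relative corrections are of order $1/L_M$, $1/L_m$, $L_m/L_M^2$ and $L_m^2/L_M^3$. The limit is therefore unchanged whenever both widths diverge with $L_m^2/L_M^3\to0$.

Consider next the variables of~\cite{acfp},
$$
\big(|M_{12}|,|M_{21}|,|M_{22}|,|M_{23}|,|M_{32}|\big)=|M_{33}|\,\big(\varepsilon_1^{1-p},\varepsilon_1^p,\varepsilon_2,\varepsilon_2^r,\varepsilon_2^d\big).
$$
Give $(|M_{33}|,\varepsilon_1,p)$ any fixed distribution for which the three-entry matrix has a positive mean ${\cal L}_\ell$. Take $\ln(1/\varepsilon_2)$ flat in $[\ln2,L]$, and $r,d$ flat in $[0,L]$. We show that the limit is again the same.

By compactness of ${\cal D}$, there is $\eta_0>0$ such that Proposition~2 holds with ``non-zero'' replaced by ``larger than $\eta_0$''. Fix $\eta<\eta_0$. The probability that $k$ of the entries $M_{22},M_{23},M_{32}$ exceed $\eta$, with $M$ in the allowed range, is $O(L^{-k})$. For $k=1,2,3$ at least $4,3,2$ neutrino entries must exceed $\eta_0$, so these events have weight $O(L^{-5})$. For $k=0$, erasing the three entries changes $\Phi$ by $O(\eta)$, and only if four neutrino entries exceed $\eta_0$. The average therefore changes by $O(\eta L^{-4})$. We multiply by $L^4$, let $L\to\infty$ and then $\eta\to0$. What remains is the leading term for a three-entry $M$, which is~(\ref{mu}).

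\section{Conclusions and outlook}\label{s:concl}

The analysis of~\cite{acfp} has a definite limit when the lower end of the range of the entries is removed. Its two kinds of texture survive in a sharp form:

\begin{itemize}
\item The non-degenerate case becomes $A_1$ or $A_2$, with the exact weight~(\ref{rhoA}). The inequalities on the exponents are replaced by values such as~(\ref{v}). The known predictions of these textures, $m_{ee}=0$ and $\sum m_i\simeq67$~meV at the best fit, now follow without assuming the zeros.

\item The quasi-degenerate case becomes $B_{1\text{--}4}$ or $C$, with the much smaller weights~(\ref{rhoB}) and~(\ref{rhoC}). Of the three realizations in~\cite{acfp}, only the one dominated by $m_{ee}$ and $m_{\mu\tau}$ remains in the flavor basis.
\end{itemize}

The asymmetric charged lepton texture does not survive. For any $\eta>0$ the probability of $|M_{23}|>\eta$ is $O(1/L)$. The hint of $SU(5)$ thus depends on the range chosen for the exponents.

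These are statements about a scale invariant measure, and they do not exclude any particular model. We have not evaluated the coefficients with $n\ge8$ in~(\ref{exp}). We therefore do not claim that the width $L\simeq10$ of~\cite{acfp} is close to the limit, nor that the results obtained there are wrong for that width. Computing the term $n=8$ would show how fast the limit is reached. Two further cases remain open: inverted ordering outside the condition~(\ref{io}), and models that impose $|M_{12}|=|M_{21}|$~\cite{llz}, for which $M$ needs at least four entries.

\end{document}
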